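\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{proposition*}{Proposition}

\def\RR{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ip}{\mathbin{\lrcorner}}

\numberwithin{equation}{section}

\begin{document}

\title{\textbf{On the equivalence of position-space and phase-space Lagrangian one-forms}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caudrelier and Harland showed that the two-step variational principle for a Lagrangian one-form is equivalent to a one-step principle in phase space. We give a short proof of this result. The two actions differ by the integral of a multi-time Weierstrass excess function, and each principle confines its solutions to a set on which that function has a double zero. The first variations therefore agree. No Lagrange multipliers are needed, and neither the second-order Euler--Lagrange equations nor the closure relation has to be derived. The same argument applies to one-forms that are linear in the velocities and, on an enlarged phase space, to arbitrary first-order one-forms.
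\end{abstract}

\section{Introduction}

Lagrangian multiform theory, initiated in \cite{LN}, describes a whole integrable hierarchy by one variational problem. For a finite-dimensional system, a one-form is integrated along a curve in the space of all the times of the hierarchy, and the result must be stationary when either the field or the curve is varied. Caudrelier and Harland \cite{CH} call this the \emph{bivariational principle}. Their main result is that a Legendre transform turns it into a \emph{univariational principle}, in which positions, momenta and times are varied together. The latter has since been used to formulate Hitchin's system variationally \cite{CHSV}.

We know of two routes to this equivalence. The proof in \cite{CH} passes through a third action, which contains independent velocities and $mn^2$ Lagrange multipliers for $m$ positions and $n$ times. Three substitutions relate the three actions. Two further calculations with an inverse Hessian show that the transform can be undone, and that the solutions do not depend on a choice made in undoing it. The other route is through the earlier work of Suris \cite[Theorems 1--4]{Su}. One derives the multi-time Euler--Lagrange equations, converts them to Hamiltonian form, expresses the closure relation through Poisson brackets, and compares the outcome with the equations of the univariational principle.

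In this article we subtract one action from the other. The difference has a double zero in the relevant place, and this deals with variations of the field and of the curve at once. We obtain:
\begin{enumerate}
\item A direct proof of the equivalence, including the inverse Legendre transform and the independence of the solutions from the choice it involves;
\item From the same lemma, the case of linear dependence on velocities, and a version with no regularity hypothesis;
\item A short derivation of the condition found in \cite{CH} for solutions to exist, for commuting and non-commuting flows together.
\end{enumerate}

The ingredients have precedents. For a single time, the difference of the integrands is the classical excess function of Weierstrass, see \cite{GH}. Double zeros are a familiar tool in multiform theory, where they occur in the exterior derivative of the Lagrangian form \cite{PV,CNSV,CDS}. A remark in \cite[Section 2.1.1]{CHSV} points out that, for the phase-space action, varying a graph amounts to varying a field and a curve. The test variation that produces the momentum is taken from \cite{Su,CH}. Our contribution is to use the excess function to compare the two principles without passing through their equations.

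Section \ref{sec:problems} defines the two problems. Section \ref{sec:equivalence} states and proves the equivalence, illustrates it on the Toda chain and treats singular one-forms. Section \ref{sec:group} concerns existence of solutions and Lie groups, and Section \ref{sec:conclusion} concludes.

\section{The two variational principles}\label{sec:problems}

All maps are smooth and repeated indices are summed. Latin indices run from $1$ to $n$ and Greek indices from $1$ to $m$. A dot denotes contraction of a Greek index.

\subsection{One-forms in position space}

Let $L_1,\dots,L_n$ be functions of $(q,v)=(q^\mu,v^\mu_j)$ on an open set $D\subset\RR^m\times\RR^{mn}$, and let $U\subset\RR^n$ be open. For a field $q:U\to\RR^m$ write $\partial q=(\partial q^\mu/\partial t^j)$. If $(q,\partial q)$ takes values in $D$ and $\Gamma:[0,1]\to U$ is a curve, set
\begin{equation}
S[q,\Gamma]=\int_\Gamma L_k(q,\partial q)\,dt^k .
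\end{equation}
The field $q$ solves the \emph{bivariational principle} if, for every $\Gamma$, the action is stationary under variations $\delta q$ and under variations $\delta\Gamma$, both vanishing at the ends of $\Gamma$. Since $\delta S$ is linear in $(\delta q,\delta\Gamma)$, we may make the two variations simultaneously.

Momenta are introduced by the equation
\begin{equation}\label{momentum}
\frac{\partial L_k}{\partial v^\mu_j}(q,v)=p_\mu\,\delta^j_k .
\end{equation}
Following \cite{Su}, we call $L$ \emph{Legendre transformable} if this can be solved for $v$, which is also the assumption made in \cite{CH}. Precisely, the solutions $(p,q,v)\in\RR^m\times D$ of \eqref{momentum} should form the graph
\begin{equation}
C=\{(p,q,V(p,q)) : (p,q)\in M\}
\end{equation}
of a map $V$ defined on an open set $M\subset\RR^{2m}$. The \emph{Legendre transform} of $L$ then consists of the functions
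\begin{equation}\label{H}
H_k(p,q)=p\cdot V_k(p,q)-L_k(q,V(p,q)).
\end{equation}

\subsection{One-forms in phase space}

Given functions $H_1,\dots,H_n$ on an open set $M\subset\RR^{2m}$, define a one-form on $M\times\RR^n$, and an action for curves $\gamma:[0,1]\to M\times\RR^n$, by
\begin{equation}\label{Theta}
\Theta=p\cdot dq-H_k\,dt^k,\qquad \mathcal S[\gamma]=\int_\gamma\Theta .
\end{equation}
An $n$-dimensional submanifold $\Sigma$ solves the \emph{univariational principle} if every curve in $\Sigma$ is a critical point of $\mathcal S$, among all curves in $M\times\RR^n$ with the same ends. For a variation field $W$ that vanishes at the ends, Cartan's formula gives
\begin{equation}\label{first variation}
\delta\mathcal S=\int_0^1 d\Theta(W,\gamma')\,ds .
\end{equation}
Hence $\Sigma$ is a solution exactly when
\begin{equation}\label{kernel}
X\ip d\Theta=0\quad\text{for every vector $X$ tangent to $\Sigma$.}
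\end{equation}
The definition and these two formulae make sense for any one-form on any manifold.

For the one-form \eqref{Theta}, every solution is locally the graph of a map $t\mapsto(p(t),q(t))$. Indeed, suppose $X$ is tangent to $\Sigma$ and $dt^k(X)=0$ for all $k$. Restricting \eqref{kernel} to $TM$ gives $X\ip(dp_\mu\wedge dq^\mu)=0$, so $X=0$. Thus the projection $\Sigma\to\RR^n$ is a local diffeomorphism, and it suffices to consider graphs.

\section{Proof of the equivalence}\label{sec:equivalence}

\subsection{The Legendre transform and its inverse}\label{sec:Legendre}

The following statement collects the assertions of \cite[Section 3.1]{CH} and makes their hypotheses explicit.

\begin{theorem*}
\textup{(i)} Let $L$ be Legendre transformable, with transform $H$. The solutions $q:U\to\RR^m$ of the bivariational principle are in bijection with the solutions of the univariational principle that are graphs over $U$. The bijection sends $q$ to the graph of $(p,q)$, where $p$ is given by \eqref{momentum} with $v=\partial q$.

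\textup{(ii)} Let $H_1,\dots,H_n$ be functions on an open set $M\subset\RR^{2m}$. Suppose that, for some non-zero $\alpha\in\RR^n$, the map $(p,q)\mapsto(q,\alpha^k\partial H_k/\partial p)$ is a diffeomorphism of $M$ onto an open set $O$. On $D=\{(q,v):(q,\alpha^kv_k)\in O\}$ define $P(q,v)$ and $L_k(q,v)$ by
\begin{equation}\label{inverse}
\alpha^kv_k=\alpha^k\frac{\partial H_k}{\partial p}(P,q),\qquad L_k=P\cdot v_k-H_k(P,q).
\end{equation}
Then $L$ is Legendre transformable and its transform is $H$. In particular \textup{(i)} applies, so the solutions $q$ and their momenta $p$ do not depend on $\alpha$.
\end{theorem*}

The hypothesis of (ii) holds in the setting of \cite{CH}, where $\alpha^kH_k$ is convex in $p$ with invertible Hessian, because the gradient of such a function is an injective local diffeomorphism. It also holds near any point where this Hessian is invertible. For $\alpha=(1,0,\dots,0)$, formula \eqref{inverse} goes back to \cite[Theorem 4]{Su}.

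Step (1) below shows that the two principles agree wherever a certain function $E$ has a double zero. Step (2) shows that $E$ has a double zero on $C$, and Step (3) that solutions of either principle lie in $C$. This gives (i). Step (4) proves (ii).

\medskip
\textbf{Step (1)}: It costs nothing to allow a slightly more general one-form, which will be useful in Section \ref{sec:singular}. Let $N\subset\RR^r\times\RR^m$ be open, with coordinates $x=(y,q)$ and $r\geq0$, and put
\begin{equation}\label{excess}
\Theta=a(x)\cdot dq-H_k(x)\,dt^k,\qquad E_k(x,v)=L_k(q,v)-a(x)\cdot v_k+H_k(x).
\end{equation}
For the theorem, take $N=M$ and $y=a=p$.

\begin{lemma*}
Let $x:U\to N$ be a map such that $(q,\partial q)$ takes values in $D$. Suppose that the functions $E_k$ and all their first partial derivatives vanish at $(x(t),\partial q(t))$ for every $t\in U$. Then $q$ solves the bivariational principle if and only if the graph of $x$ solves the univariational principle.
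\end{lemma*}

\begin{proof}
For any map $x$ and any curve $\Gamma$, with lift $\gamma=(x\circ\Gamma,\Gamma)$, the definitions give
\begin{equation}\label{difference}
S[q,\Gamma]-\mathcal S[\gamma]=\int_\Gamma E_k(x,\partial q)\,dt^k .
\end{equation}
Vary $x$ and $\Gamma$. Every term in the variation of the right-hand side contains some $E_k$ or one of its first derivatives. At the given map $x$ we therefore have
\begin{equation}
\delta S=\delta\mathcal S .
\end{equation}
If the graph is a solution then $\delta\mathcal S=0$, so $q$ is a solution.

Conversely, let $q$ be a solution. Take a segment $\Gamma(s)=t_0+su$ in $U$, with $u\neq0$, and a covector $\ell$ with $\ell(u)=1$. The variation $(\delta x,\delta\Gamma)$ with $\delta x(t)=\xi(\ell(t-t_0))$ moves $\gamma$ by
\[
W(s)=\Big(\xi(s)+\frac{\partial x}{\partial t^j}\,\delta\Gamma^j(s),\ \delta\Gamma(s)\Big).
\]
As $\xi$ and $\delta\Gamma$ range over all maps with compact support in $(0,1)$, so does $W$. Since $\delta\mathcal S=\delta S=0$, equation \eqref{first variation} gives $\gamma'\ip d\Theta=0$. The velocities of the lifted segments span the tangent spaces of the graph, so \eqref{kernel} holds.
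\end{proof}

\textbf{Step (2)}: On $C$ we have $E_k=0$ by \eqref{H}, and $\partial E_k/\partial v=0$ by \eqref{momentum}. Differentiating the identity $E_k(p,q,V(p,q))=0$ then shows that $\partial E_k/\partial p$ and $\partial E_k/\partial q$ also vanish on $C$. So the lemma applies whenever $(p,q,\partial q)$ takes values in $C$. Written out, the equation $\partial E_k/\partial p=0$ says that
\begin{equation}\label{V}
V_k=\frac{\partial H_k}{\partial p}.
\end{equation}

\textbf{Step (3)}: Suppose that the graph of $(p,q)$ solves the univariational principle. By \eqref{kernel} and \eqref{V}, the one-forms
\[
\frac{\partial}{\partial p_\mu}\ip d\Theta=dq^\mu-V^\mu_k\,dt^k
\]
vanish on it. Thus $\partial q=V(p,q)$, that is, $(p,q,\partial q)\in C$.

Suppose instead that $q$ solves the bivariational principle. Take $\Gamma$ and $\ell$ as in the proof of the lemma, a covector $\eta$ with $\eta(u)=0$, and a function $f$ with compact support in $(0,1)$. Vary a single component of $q$ by
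\[
\delta q^\mu(t)=f(\ell(t-t_0))\,\eta(t-t_0).
\]
On $\Gamma$ this vanishes and has differential $f(s)\eta$. Writing $A$ for the matrix $A^j_k=\partial L_k/\partial v^\mu_j$, we get
\[
0=\delta S=\int_0^1 f(s)\,\eta(Au)\,ds .
\]
Hence $\eta(Au)=0$ along $\Gamma$, and in particular at $t_0$. So at any point $t_0\in U$ every small non-zero vector $u$ is an eigenvector of $A$, and $A$ is scalar. This is \eqref{momentum}, for a unique and smooth $p(t)$, so again $(p,q,\partial q)\in C$.

In both cases the lemma applies, and \eqref{momentum} determines $p$ from $q$. This proves (i).

\medskip
\textbf{Step (4)}: Let $L$ be given by \eqref{inverse} and put $R_k=v_k-\frac{\partial H_k}{\partial p}(P,q)$, so that $\alpha^kR_k=0$. Write $d_v$ for the differential at fixed $q$. Equation \eqref{momentum} reads $d_vL_k=p\cdot dv_k$, while the chain rule gives $d_vL_k=P\cdot dv_k+R_k\cdot d_vP$. Thus \eqref{momentum} is equivalent to
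\begin{equation}\label{residual}
(p-P)\cdot dv_k=R_k\cdot d_vP .
\end{equation}
Contraction with $\alpha^k$ kills the right-hand side, so \eqref{residual} forces $p=P$ and then $R_k\cdot d_vP=0$. The map $v\mapsto P$ is a submersion, being a linear surjection followed by a diffeomorphism. Hence $R_k=0$, which means that $v=\partial H/\partial p$ at the point $(p,q)\in M$.

Conversely, if $(p,q)\in M$ and $v=\partial H/\partial p$, then $(q,v)\in D$, $P=p$ and $R_k=0$, so \eqref{residual} holds. Thus $L$ is Legendre transformable with $V=\partial H/\partial p$. Since $P(q,V)=p$, formula \eqref{H} returns the original $H_k$. This proves (ii). \qed

\medskip
If \eqref{momentum} has several smooth branches $v=V(p,q)$, the proof of (i) applies to each of them. It matches the graph solutions for the Hamiltonians of that branch with the solutions $q$ for which $\partial q=V(p,q)$.

\subsection{Example: the excess function of the Toda chain}

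The periodic Toda chain is treated in \cite{Su,CH}. With indices modulo $m$ and $b_\mu=e^{q^{\mu+1}-q^\mu}+e^{q^\mu-q^{\mu-1}}$, its first two Hamiltonians are
\[
H_1=\sum_\mu\Big(\tfrac12p_\mu^2+e^{q^\mu-q^{\mu-1}}\Big),\qquad
H_2=\sum_\mu\Big(\tfrac13p_\mu^3+b_\mu p_\mu\Big).
\]
The choice $\alpha=(1,0)$ gives $P=v_1$. The set $C$ is then the common zero set of the functions $\rho_\mu=v_1^\mu-p_\mu$ and $\sigma_\mu=v_2^\mu-p_\mu^2-b_\mu$, and the double zero is visible:
\[
E_1=\tfrac12\sum_\mu\rho_\mu^2,\qquad
E_2=\sum_\mu\Big(\rho_\mu\sigma_\mu-p_\mu\rho_\mu^2-\tfrac13\rho_\mu^3\Big).
\]

\subsection{Linear and other singular one-forms}\label{sec:singular}

Legendre transformability was used neither in the lemma nor in deriving \eqref{momentum} in Step (3). This has two consequences.

Suppose first that the $L_k$ are affine in $v$. The left-hand side of \eqref{momentum} then depends on $q$ alone, so on any open set of positions covered by solutions we must have
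\begin{equation}
L_k=a(q)\cdot v_k-H_k(q).
\end{equation}
The one-forms of \cite{CDS} are of this type. Take $r=0$ in \eqref{excess}. Then $E_k$ vanishes identically, so $q$ solves the bivariational principle exactly when its graph solves the univariational principle for $\Theta=a\cdot dq-H_k\,dt^k$. If $d(a\cdot dq)$ is non-degenerate, then in Darboux coordinates $\Theta$ has the form \eqref{Theta} up to a closed form, which does not affect \eqref{kernel}. This is the result of \cite[Section 3.4]{CH}.

Now let $L$ be arbitrary. We keep the velocities as coordinates $w$, as in the Skinner--Rusk and Hamilton--Pontryagin formulations of ordinary mechanics \cite{SR,YM}. Thus $N=\{(p,w,q):(q,w)\in D\}$ and
\begin{equation}\label{HP}
\Theta=p\cdot dq-\big(p\cdot w_k-L_k(q,w)\big)\,dt^k .
\end{equation}

\begin{proposition*}
For any $L$, the solutions of the bivariational principle on $U$ are in bijection with the solutions of the univariational principle for \eqref{HP} that are graphs over $U$.
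\end{proposition*}

\begin{proof}
Here $E_k=L_k(q,v)-L_k(q,w)-p\cdot(v_k-w_k)$. This vanishes, together with its first derivatives, on the set where $v=w$ and \eqref{momentum} holds. By Step (3), a bivariational solution $q$ has a unique lift $(p,w,q)$ for which $(p,w,q,\partial q)$ lies in this set. A univariational solution that is a graph satisfies the same conditions, because the one-forms
\[
\frac{\partial}{\partial p_\mu}\ip d\Theta=dq^\mu-w^\mu_k\,dt^k,\qquad
\frac{\partial}{\partial w^\mu_j}\ip d\Theta=\Big(\frac{\partial L_k}{\partial v^\mu_j}(q,w)-p_\mu\delta^j_k\Big)dt^k
\]
vanish on it. The lemma completes the proof.
\end{proof}

The form $dp_\mu\wedge dq^\mu$ is degenerate on this $N$, so here the restriction to graphs is an assumption.

\section{Existence of solutions and Lie groups}\label{sec:group}

It remains to say when solutions exist. As in \cite{CNSV,CH}, we allow multi-time to be a connected $n$-dimensional Lie group $G$ with Lie algebra $\g$. Let $e_i$ be a basis of left-invariant vector fields, with $[e_i,e_j]=c^k_{ij}e_k$. The dual one-forms satisfy $d\theta^k=-\frac12c^k_{ij}\theta^i\wedge\theta^j$.

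Let $(M,\omega)$ be any symplectic manifold and let $H:M\to\g^*$ have components $H_i$. Define vector fields $X_i$ by $X_i\ip\omega=-dH_i$, and write $\{H_i,H_j\}=X_iH_j$. On $M\times G$ set
\begin{equation}
\Omega=\omega-d(H_k\theta^k).
\end{equation}
In Darboux coordinates this is the exterior derivative of $p\cdot dq-H_k\theta^k$. When $\omega$ is not exact, the action of a curve is defined in \cite{CH} by integrating $\Omega$ over a homotopy from a reference curve. A variation changes this action by the integral of $\Omega$ over the strip swept out. In either case \eqref{first variation} and \eqref{kernel} hold with $\Omega$ in place of $d\Theta$.

\begin{proposition*}[\cite{CH}]
A solution of the univariational principle passes through every point of $M\times G$ if and only if
\begin{equation}\label{moment}
\{H_i,H_j\}=c^k_{ij}H_k .
\end{equation}
The solutions are then the $n$-dimensional integral manifolds of the vector fields $Z_i=X_i+e_i$.
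\end{proposition*}

\begin{proof}
Since $\Omega=\omega-dH_k\wedge\theta^k+\frac12H_kc^k_{ij}\theta^i\wedge\theta^j$, we have
\begin{equation}\label{Z}
Z_i\ip\Omega=\big(c^k_{ij}H_k-\{H_i,H_j\}\big)\,\theta^j .
\end{equation}
Any tangent vector can be written $Y+u^iZ_i$ with $Y\in TM$, and its contraction with $\Omega$ restricts to $Y\ip\omega$ on $TM$. So the kernel of $\Omega$ lies in the span of the $Z_i$. By \eqref{Z}, it has dimension $n$ exactly where \eqref{moment} holds, and there it equals this span. This proves necessity and the last assertion. If \eqref{moment} holds everywhere, the Jacobi identity gives $[X_i,X_j]=c^k_{ij}X_k$. Hence $[Z_i,Z_j]=c^k_{ij}Z_k$, and the Frobenius theorem provides an integral manifold through each point.
\end{proof}

Equation \eqref{moment} says that $e_i\mapsto X_i$ is an infinitesimal Hamiltonian action with moment map $H$. In coordinates $\tau^k$ on $G$, with $\theta^i=\theta^i_k(\tau)\,d\tau^k$, the solutions are locally the graphs of maps $x(\tau)$ obeying the non-autonomous Hamiltonian equations $\partial x/\partial\tau^k=\theta^i_k(\tau)X_i(x)$.

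For $G=\RR^n$, equation \eqref{moment} says that the $H_i$ are in involution, and the solutions are their joint flows. So for a Liouville integrable system satisfying the hypothesis of part (ii) of the theorem, \eqref{inverse} is a position-space one-form whose solutions are exactly the projections of these flows to position space.

\section{Conclusion and outlook}\label{sec:conclusion}

The equivalence of the two principles rests on the identity \eqref{difference}. From each principle we needed only the relation between momenta and velocities. The double zero of the excess function then matches all the remaining conditions, including the closure relation.

Two questions are left open. One is whether, for singular $L$, the enlarged phase space of \eqref{HP} can be reduced to a symplectic one. The other is whether a suitable excess function exists for the Lagrangian two-forms of integrable field theories.

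\end{document}
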